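\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Infinite block Toeplitz minors\\ without a factorization hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider determinantal processes given by products of minors of totally non-negative block Toeplitz matrices, as the number of paths tends to infinity. Berggren and Duits computed the limiting kernel assuming that the weight has Wiener-Hopf factorizations on the unit circle. We remove this assumption. We determine exactly for which end points the kernels converge, and in all those cases we express the limit as a double integral. For rational weights no condition remains. The zeros of the weight may lie on the circle, be divided between the two factors, or coincide with poles. We also find the order of the error. It is $1/n$ when a zero is divided, and exponentially small otherwise.
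\end{abstract}

\section{Introduction}

Non-intersecting paths on a graph that is periodic in the vertical direction lead to determinantal processes defined by products of block Toeplitz minors. Periodically weighted tilings of the Aztec diamond and of the hexagon are the standard examples. For $n$ paths, Duits and Kuijlaars \cite{DK} wrote the correlation kernel in terms of matrix-valued orthogonal polynomials. Berggren and Duits \cite[Theorem 3.1]{BD} then showed that the kernel has a simple limit as $n\to\infty$, provided that the total weight $\phi$ is non-singular on the unit circle and has two Wiener-Hopf factorizations there, with all indices equal to the shift between the starting and end points. For products of Bernoulli and geometric steps, this is a condition on the winding number of $\det\phi$ \cite[Theorem 4.8]{BD}.

The hypothesis is restrictive. Even after rescaling the circle, it requires the shift to split the zeros of $\phi$ at a gap, and that gap has to meet the annulus in which $\phi$ converges. For a doubly periodic hexagon the zeros have high multiplicity, so most shapes of the hexagon are excluded.

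The later extensions that we know of concern the Aztec diamond. Chhita and Duits \cite{CD} gave a second proof of the theorem and a version for non-periodic weights. Berggren and Borodin \cite{BB} applied it to doubly periodic weights that satisfy the hypothesis. Kuijlaars and Piorkowski \cite{KP} replaced the circle by any contour separating the poles of $\phi$ from those of $\phi^{-1}$. When these collide, as they do for the two-periodic Aztec diamond, the weights have been perturbed and a limit taken \cite{BD,Sh}. A different approach to the Aztec diamond, through the inverse Kasteleyn matrix, is given in \cite{BT}.

In this paper we treat arbitrary totally non-negative symbols and arbitrary shifts. Our main result, Theorem \ref{thm:main}, gives a necessary and sufficient condition for the kernels to converge, and a double integral formula whenever they do. The condition only asks that $\phi$ has enough zeros to realize the shift, and it always holds for rational weights. Theorem \ref{thm:rate} gives the order of the error and of the partition function. For the remaining shifts the kernels diverge, but the paths still converge if $\det\phi\not\equiv0$ (Proposition \ref{prop:paths}).

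We use total non-negativity in place of a Riemann-Hilbert analysis, and we build on classical work. De Boor, Jia and Pinkus \cite{BJP} proved the convergence of finite sections, and the existence of a triangular factorization, for boundedly invertible totally non-negative matrices. Dahmen, Micchelli and Smith \cite{DMS} factored totally non-negative block symbols and described their determinants. The removal of curls in Lemma \ref{lem:curl} is due to Lam and Pylyavskyy \cite[Section 5]{LP}, following \cite{ASW}. Obtaining the factors as limits of finite triangular factors goes back to Bauer \cite{Ba}. Much of the structure in Theorem \ref{thm:fact} is thus known, and we prove it in the form that we need. What we add is the behavior of the process when the Toeplitz operator is not invertible, or when no contour separates the zeros from the poles.

In Section \ref{sec:finite} we define the model, and in Section \ref{sec:infinite} we state the results. The factorization is constructed in Section \ref{sec:fact}. Sections \ref{sec:kernel}--\ref{sec:paths} contain the limit transitions, and in Section \ref{sec:examples} we return to tilings.

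\section{Products of minors of block Toeplitz matrices}\label{sec:finite}

\subsection{The model}

Fix $p\ge1$. A matrix $X$ indexed by $\Z\times\Z$ is \emph{periodic} if $X(u+p,v+p)=X(u,v)$. The periodic matrices are the block Toeplitz matrices
\[
T_\psi(px+i,py+j)=\hat\psi(y-x)_{ij},\qquad \psi(z)=\sum_{k\in\Z}\hat\psi(k)z^k,\qquad 0\le i,j<p .
\]
We write $X(z)$ for the symbol of $X$, and $|X|$ for the matrix of absolute values of its entries. The shift matrix $S$, with $S(u,u+1)=1$ and all other entries zero, satisfies $\det S(z)=(-1)^{p-1}z$. A matrix is \emph{totally non-negative} (TN) if all its minors are non-negative.

Throughout, $\phi_1,\dots,\phi_N$ are symbols such that $T_{\phi_m}$ is TN and $\hat\phi_m(k)\to0$ as $|k|\to\infty$. Each entry $c_k$ of $\hat\phi_m(k)$ satisfies $c_kc_l\ge c_{k-1}c_{l+1}$ for $k\le l$, and hence decays exponentially. So $\phi_m$ is analytic near the unit circle. We put $\phi_{k,l}=\phi_{k+1}\cdots\phi_l$ and $\phi=\phi_{0,N}$.

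For a \emph{shift} $s\in\Z$ and $n\ge1$, consider the probability measure
\begin{equation}\label{eq:model}
\frac1{Z_n}\prod_{m=1}^N\det\big(T_{\phi_m}(u_{m-1}^j,u_m^k)\big)_{j,k=1}^n,\qquad u_0^j=j-1,\quad u_N^j=s+j-1,
\end{equation}
on integers $u_m^1<\dots<u_m^n$. In \cite{BD} both $s$ and the number of paths are multiples of $p$. Let
\[
A=T_\phi S^{-s},\qquad\text{so that}\qquad A(i,j)=T_\phi(i,s+j).
\]
Let $A_I$ be the principal submatrix on an index set $I$, and let $D(k,n)=\det A_{[k,n)}$, with $D(n,n)=1$. Then $Z_n=Z_n^{(s)}=D(0,n)$. For the model to be defined we need $Z_n>0$ for all $n$.

By the Eynard-Mehta theorem \cite{EM}, the points $(m,u_m^j)$ form a determinantal process. For $0\le m,m'\le N$ its kernel is
\begin{equation}\label{eq:Kn}
K_n(m,u;m',u')=-\chi_{m>m'}T_{\phi_{m',m}}(u',u)+\sum_{k,l=0}^{n-1}T_{\phi_{m',N}}(u',s+k)\,A_{[0,n)}^{-1}(k,l)\,T_{\phi_{0,m}}(l,u).
\end{equation}

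\subsection{Totally non-negative matrices}

We use the following results. The first five are classical, see \cite{An,Pi}. In (T1)--(T3), $X$ is a finite non-singular TN matrix.
\begin{enumerate}
\item[(T1)] All principal minors of $X$ are positive, and $\det X\le\det X_I\det X_{I^c}$ if $I$ is an initial interval (Fischer's inequality).
\item[(T2)] $(-1)^{i+j}X^{-1}(i,j)\ge0$, and $|X^{-1}|$ is TN.
\item[(T3)] $X=UL$ with $U$ upper triangular with unit diagonal and $L$ lower triangular. The factors are unique and TN.
\item[(T4)] Take a finite TN matrix with a positive last column. From each row but the last, subtract the multiple of the next row that makes its last entry zero. The result is TN (Whitney's reduction).
\item[(T5)] Every finite square TN matrix is a limit of products of non-negative bidiagonal matrices.
\item[(T6)] \cite{BJP} Let $X$ be a doubly infinite TN matrix that is bounded and boundedly invertible on $\ell^\infty(\Z)$. Then for some $s$, the matrices $(X(i,s+j))_{i,j\in I}$ are invertible for all finite intervals $I$, and the entries of their inverses are bounded uniformly in $I$.
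\end{enumerate}

Suppose that $Z_n>0$ for all $n$. By (T1) and periodicity, all $D(k,n)$ are positive. With $Y'=|A_{[k,t]}^{-1}|$, the Schur complement formula and (T2) give
\begin{equation}\label{eq:schur}
|A_{[k,t)}^{-1}|(i,j)=Y'(i,j)-\frac{Y'(i,t)Y'(t,j)}{Y'(t,t)},
\end{equation}
and there is a similar formula for removing the first index. Hence, as in \cite{BJP},
\begin{equation}\label{eq:mono}
|A_I^{-1}|(i,j)\ \text{ is non-decreasing in the interval } I\ni i,j .
\end{equation}

\section{Infinite systems and their correlation functions}\label{sec:infinite}

A \emph{positive factorization with shift $s$} is an identity
\begin{equation}\label{eq:fact}
T_\phi=ULS^s,\qquad\text{that is,}\qquad \phi=\phi_+\phi_-,\quad \phi_+(z)=U(z),\quad\phi_-(z)=L(z)S(z)^s,
\end{equation}
where $U$ and $L$ are periodic and TN, $U$ is upper triangular with unit diagonal, and $L$ is lower triangular with positive diagonal. Both $U$ and $L$ are entrywise at most a constant times $A$. So if $\phi$ converges on $|z|=r$, then $U(z)$ converges for $|z|\le r$ and $L(z)$ converges for $|z|\ge r$.

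Let $|z|<r_+$ and $|z|>r_-$ be the domains of convergence of the expansions of $U(z)^{-1}$ at $0$ and of $L(z)^{-1}$ at $\infty$. We call the factorization \emph{separated} if $r_-\le r_+$. Equality is allowed, and the unit circle plays no role in this definition.

A \emph{zero} of a meromorphic matrix function on $\C^*=\C\setminus\{0\}$ means a pole of its inverse. Its multiplicity is the order of that pole. A point can be both a zero and a pole.

\begin{theorem}\label{thm:fact}
Suppose that $\det\phi\not\equiv0$. Then $\phi$ is meromorphic on $\C^*$, its poles are positive, and its zeros lie on the half-line $(-1)^p(0,\infty)$. Take $\rho$ close to $1$ with $\det\phi\ne0$ on $|z|=\rho$, and let $s_0$ be the winding number of $\det\phi$ on this circle. List the moduli of the zeros, with multiplicity, as
\[
\cdots\le\zeta_{s_0-1}\le\zeta_{s_0}<\rho<\zeta_{s_0+1}\le\zeta_{s_0+2}\le\cdots,
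\]
padding with $0$ on the left and $\infty$ on the right if the list ends. A positive factorization with shift $s$ exists if and only if
\begin{equation}\label{eq:adm}
\zeta_s<\infty\quad\text{and}\quad\zeta_{s+1}>0 .
\end{equation}
In that case exactly one of them is separated. Its factors are meromorphic on $\C^*$, the zeros of $\phi_-$ are those with index $k\le s$, and the zeros of $\phi_+$ are those with index $k>s$. In particular $r_-=\zeta_s$ and $r_+=\zeta_{s+1}$.
\end{theorem}

We call $s$ \emph{admissible} if $\det\phi\not\equiv0$ and \eqref{eq:adm} holds. For admissible $s$ we write $\phi_\pm$ for the separated factors, and we define contours as follows. Choose $b<1<a$ so that the annulus $b\le|z|\le a$ contains no pole of any $\phi_m$, and no zero of $\phi$ off the unit circle.
\begin{itemize}
\item $\Gamma_-$ consists of the circle $|w|=a$ and a small circle around each zero of $\phi_-$ in $|w|>a$, all counterclockwise.
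\item $\Gamma_+$ consists of the counterclockwise circle $|z|=b$ and a small clockwise circle around each zero of $\phi_+$ in $|z|<b$.
\item $\Theta=I$ on both contours, except on a small circle whose center is also a pole of some $\phi_m$. There $\Theta=(I+\eps\phi)^{-1}$, where first $\eps>0$ and then the radius are taken sufficiently small.
\end{itemize}
There are finitely many small circles. The exceptional case does not occur for odd $p$.

\begin{theorem}\label{thm:main}
Suppose that $Z_n>0$ for all $n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $K_n$ converges pointwise as $n\to\infty$;
\item[(b)] $\liminf_{n\to\infty}Z_n^{1/n}>0$;
\item[(c)] $s$ is admissible.
\end{enumerate}
They always hold if $\phi$ is rational. When they hold, the limit is
\begin{multline}\label{eq:main}
\big[K_{bottom}(m,px+j;m',px'+i)\big]_{i,j=0}^{p-1}=-\frac{\chi_{m>m'}}{2\pi\i}\oint_{|z|=1}\phi_{m',m}(z)z^{x'-x}\frac{\d z}{z}\\
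+\frac1{(2\pi\i)^2}\oint_{\Gamma_+}\oint_{\Gamma_-}\phi_{m',N}(w)\Theta(w)\phi_-^{-1}(w)\,\phi_+^{-1}(z)\Theta(z)\phi_{0,m}(z)\,\frac{w^{x'}\d w\d z}{z^{x+1}(w-z)} .
\end{multline}
\end{theorem}

Under the hypothesis of \cite[Theorem 3.1]{BD} we have $s=s_0$ and $\zeta_s<1<\zeta_{s+1}$. Then there are no small circles, and by Liouville's theorem the factors agree with those of \cite{BD} up to a constant matrix. So \eqref{eq:main} reduces to the formula found there.

\begin{remark}\label{rem:top}
To see the top paths, let the paths start at $-n,\dots,-1$ and end at $s-n,\dots,s-1$. The reflection $u\mapsto-1-u$ gives a model of the form \eqref{eq:model} with shift $-s$. Its symbols are the $\phi_m(1/z)$ with rows and columns in reverse order. Hence the kernels converge for the same shifts. Reflecting back gives a factorization $\phi=\widetilde\phi_-\widetilde\phi_+$ in which $\widetilde\phi_\pm$ has the same zeros as $\phi_\pm$. The limit $K_{top}$ is \eqref{eq:main} with the second term replaced by
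\[
\frac1{(2\pi\i)^2}\oint_{\Gamma_-}\oint_{\Gamma_+}\phi_{m',N}(w)\Theta(w)\widetilde\phi_+^{-1}(w)\,\widetilde\phi_-^{-1}(z)\Theta(z)\phi_{0,m}(z)\,\frac{w^{x'}\d w\d z}{z^{x+1}(z-w)},
\]
where now $w\in\Gamma_+$ and $z\in\Gamma_-$.
\end{remark}

We write $f_n\asymp g_n$ if $f_n/g_n$ lies between two positive constants for large $n$.

\begin{theorem}\label{thm:rate}
Let $s$ be admissible and let $G_s=\det L(\infty)$.
\begin{enumerate}
\item[(a)] If $\zeta_s=\zeta_{s+1}$, let $\kappa_\pm$ be the multiplicity of this zero in $\phi_\pm$, and put $\mathcal E_n=1/n$. Then $Z_n\asymp n^{\kappa_-\kappa_+}G_s^{n/p}$.
\item[(b)] If $0<\zeta_s<\zeta_{s+1}<\infty$, let $\mu_-$ and $\mu_+$ be the multiplicities of these two zeros of $\phi$, and put $\mathcal E_n=n^{\mu_-+\mu_+-2}(\zeta_s/\zeta_{s+1})^{n/p}$. Then $Z_n\asymp G_s^{n/p}$.
\end{enumerate}
In both cases $K_{bottom}-K_n=O(\mathcal E_n)$ at every pair of points, and $K_{bottom}-K_n\asymp\mathcal E_n$ at $(0,0;N,s)$. If $\zeta_s=0$ or $\zeta_{s+1}=\infty$, then $Z_n\asymp G_s^{n/p}$ and the convergence is faster than any exponential.
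\end{theorem}

For $p=1$ the exponent $\kappa_-\kappa_+$ is the known Fisher-Hartwig exponent, see \cite{BS}.

Condition \eqref{eq:adm} can fail. For $p=1$, $\phi(z)=e^z$ and $s=1$ we have $Z_n=1/n!$, so the kernels diverge. The process itself still has a limit.

\begin{proposition}\label{prop:paths}
Suppose that $\det\phi\not\equiv0$ and $Z_n>0$ for all $n$. Then for every $k$ the lowest $k$ paths converge jointly in distribution as $n\to\infty$.
\end{proposition}

We do not give a formula for this limit when $s$ is not admissible.

\section{Matrix factorizations}\label{sec:fact}

\subsection{Curls}

Let $\U$ be the set of periodic upper triangular TN matrices with unit diagonal. For $V\in\U$ let $R(V)$ be the radius of convergence of $V(z)$. By (T2), $V^\sharp=|V^{-1}|$ belongs to $\U$, and $(VW)^\sharp=W^\sharp V^\sharp$. The symbol $V^\sharp(z)$ is $V((-1)^pz)^{-1}$ conjugated by a diagonal matrix of signs.

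The letter $E$ always denotes a periodic diagonal matrix with positive entries $\eta_i$, and $\det E=\eta_0\cdots\eta_{p-1}$. The symbol of $I-ES$ has determinant $1-z\det E$. The matrix $(I-ES)^{-1}\in\U$ is called a \emph{curl}.

We also use the anti-transpose $X(u,v)\mapsto X(-1-v,-1-u)$. It reverses products, and it preserves total non-negativity and the class of curls. Its effect on the symbol is to transpose it and reverse the order of the rows and columns.

\begin{lemma}\label{lem:adj}
Let $P=P_q\cdots P_1$ with $P_j=I-E_jS$. If $\det P(\zeta)=0$, then $\zeta>0$, and the entries of $\adj P(\zeta)$ are non-zero and have the same sign.
\end{lemma}

\begin{proof}
We have $\zeta=1/\det E_j>0$ for some $j$. Extend a real null vector $v\neq0$ of $P(\zeta)$ to a sequence by $v(u+p)=\zeta v(u)$, so that $Pv=0$. The sequences $v_j=P_j\cdots P_1v$, with $v_0=v$, obey the same rule, so their signs are periodic. Let $\gamma_j$ be a positive sequence with $P_j\gamma_j=0$.

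If $k$ is the first index with $v_k=0$, then $v_{k-1}$ is a non-zero multiple of $\gamma_k$. Suppose that $v_j$ has a strict constant sign. The successive differences of $v_{j-1}/\gamma_j$ are $-v_j/\gamma_j$, so this sequence is strictly monotone. As its signs are periodic, it has a strict constant sign too. By descending induction, so does $v$.

Thus every non-zero real null vector has a strict sign, and the kernel of $P(\zeta)$ is spanned by one positive vector. By anti-transposition the same holds for the left kernel. The adjugate is a non-zero multiple of the product of these two vectors.
\end{proof}

\begin{lemma}\label{lem:curl}
Let $V\in\U$ and $R=R(V)$.
\begin{enumerate}
\item[(a)] $R>0$ and $V(0,pn)\ge R^{-n}$ for all $n\geq1$.
\item[(b)] If $R<\infty$, there is exactly one $E$ with $\det E=1/R$ and $(I-ES)V\in\U$. The radius of $(I-ES)V$ is at least $R$.
\item[(c)] Repeat (b) as long as possible. The successive radii $R_1\le R_2\le\cdots$ are finite in number or tend to infinity. The symbol $V(z)$ is meromorphic on $\C$. Its poles are the $R_j$, and the order of each is the number of times it occurs.
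\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $2\times2$ minors give $V(i,k)\le V(i,j)V(j,k)$ for $i\le j\le k$. So $V(0,pn)$ is submultiplicative. Also, every $V(i,j)$ is at most a constant times $V(0,pn)$ for some $n\ge (j-i)/p-2$. By Fekete's lemma,
\[
1/R=\lim_n V(0,pn)^{1/n}=\inf_n V(0,pn)^{1/n}.
\]

(b) By (a) and the same inequality, $V(i,j)>0$ for $i\le j$. The ratio $V(i,t)/V(i+1,t)$ is non-increasing in $t>i$. Call its limit $\eta_i$. Then
\[
\eta_0\cdots\eta_{p-1}=\lim_n \frac{V(0,pn)}{V(0,p(n-1))}=\frac1R .
\]
Apply (T4) to a finite submatrix with consecutive rows and last column $t$, and let $t\to\infty$. This shows that $(I-ES)V\in\U$. This matrix is entrywise at most $V$, so its radius is at least $R$. If $E'$ is another solution, then $V(i,t)\ge\eta_i'V(i+1,t)$. Hence $\eta_i'\le\eta_i$, and equality of the products forces $E'=E$.

(c) Each step lowers $V(i,i+1)$ by $\eta_i$. The inequality of arithmetic and geometric means gives
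\[
p\sum_jR_j^{-1/p}\le\sum_{i=0}^{p-1}V(i,i+1)<\infty .
\]
After $q$ steps we have $V=P^{-1}V_q$, where $\det P(z)=\prod_{j\le q}(1-z/R_j)$ and $V_q\in\U$ has radius $R_{q+1}$ (infinite if the procedure has stopped). At a root $\zeta<R_{q+1}$ of $\det P$, the matrix $V_q(\zeta)$ is non-negative and non-zero. So $\adj P(\zeta)V_q(\zeta)\ne0$ by Lemma \ref{lem:adj}, and the order of the pole is that of the root.
\end{proof}

\subsection{Limits of finite sections}

Suppose that $Z_n>0$ for all $n$, and put
\[
\delta_k^{(n)}=\frac{D(k,n)}{D(k+1,n)}=\frac1{A_{[k,n)}^{-1}(k,k)} .
\]
By \eqref{eq:mono}, $\delta_k^{(n)}$ decreases from $A(k,k)$ to a limit $\delta_k\ge0$. It depends only on $k\bmod p$ and $n-k$. Since $Z_n=\prod_{k=0}^{n-1}\delta_k^{(n)}$, we get
\begin{equation}\label{eq:G}
\lim_{n\to\infty} Z_n^{p/n}=G:=\delta_0\cdots\delta_{p-1}.
\end{equation}

\begin{proposition}\label{prop:sections}
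If a positive factorization with shift $s$ exists, then $Z_n>0$ for all $n$ and $G>0$. Conversely, if $Z_n>0$ for all $n$ and $G>0$, then there is a separated factorization with $L(k,k)=\delta_k$ such that, for all $k_0$ and all $i,j\ge k_0$,
\begin{equation}\label{eq:invlimit}
\lim_{n\to\infty}A_{[k_0,n)}^{-1}(i,j)=\sum_{k=k_0}^{\min(i,j)}L^{-1}(i,k)U^{-1}(k,j).
\end{equation}
\end{proposition}

\begin{proof}
If $A=UL$, the Cauchy-Binet formula gives $Z_n\ge\prod_{k=0}^{n-1}L(k,k)$. This proves the first claim.

For the converse, factor $A_{[k,n)}$ as in (T3). These factorizations are consistent as $k$ varies. So they define TN matrices $U_n,L_n$ indexed by $(-\infty,n)$, with $A=U_nL_n$ there and $L_n(k,k)=\delta_k^{(n)}$. All terms in this product are non-negative, so
\begin{equation}\label{eq:dom}
U_n(i,k)\le A(i,k)/\delta_k,\qquad L_n(k,j)\le A(k,j).
\end{equation}
In particular each entry of $U_n^{-1}$ and $L_n^{-1}$ is bounded in $n$. For $i,j\ge k$ we have
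\[
L_n^{-1}(i,k)=A_{[k,n)}^{-1}(i,k),\qquad U_n^{-1}(k,j)=\delta_k^{(n)}A_{[k,n)}^{-1}(k,j).
\]
By \eqref{eq:mono} these entries converge. Hence $U_n$ and $L_n$ converge entrywise to TN matrices $U$ and $L$, and \eqref{eq:invlimit} follows. The limits are periodic, because replacing $n$ by $n+p$ translates $U_n$ and $L_n$. Since $\sum_kA(i,k)A(k,j)<\infty$, dominated convergence and \eqref{eq:dom} give $A=UL$.

It remains to show that $r_-\le r_+$. Put $Y_n=|A_{[0,n)}^{-1}|$ and $Y=\lim Y_n$. All terms in \eqref{eq:invlimit} have the sign $(-1)^{i+j}$, so
\begin{equation}\label{eq:Y}
Y_n(i,j)\le Y(i,j)=\sum_{k=0}^{\min(i,j)}|L^{-1}|(i,k)\,|U^{-1}|(k,j).
\end{equation}
By Cramer's rule and Fischer's inequality, $Y_n(t,t)\le D(0,t)D(t+1,n)/D(0,n)$. Letting $n\to\infty$ and using \eqref{eq:G}, we find
\[
Y(t,t)\le \frac{Z_t}{\delta_0\cdots\delta_t}=e^{o(t)} .
\]
Write $L=V^T\Delta$ with $V\in\U$ and $\Delta$ diagonal. Then $R(V^\sharp)=1/r_-$ and $R(U^\sharp)=r_+$. The term $k=0$ in \eqref{eq:Y} and Lemma \ref{lem:curl}(a) give $Y(pn,pn)\ge\delta_0^{-1}(r_-/r_+)^n$. Hence $r_-\le r_+$.
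\end{proof}

\subsection{Moving zeros between the factors}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
\textbf{Step 1.} Consider a separated factorization, and write $L=V^T\Delta$ as above. By Lemma \ref{lem:curl}, applied to $U,U^\sharp,V,V^\sharp$, both factors are meromorphic on $\C^*$, with positive poles and with zeros on $(-1)^p(0,\infty)$. The same lemma gives two decompositions.
\begin{itemize}
\item If $r_+<\infty$, then $U=U'(I+ES)$ for a unique $U'\in\U$ and a unique $E$ with $\det E=1/r_+$. The zeros of $U'$ are those of $U$, with one copy of the innermost one removed.
\item If $r_->0$, then $L=(E+S^{-1})L'$ for a unique lower triangular periodic TN matrix $L'$ with positive diagonal and a unique $E$ with $\det E=1/r_-$. The zeros of $L'$ are those of $L$, with one copy of the outermost one removed.
\end{itemize}
For the second one, apply the first to $V$ and use $E+S^{-1}=(I+S^{-1}E^{-1})E$.

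In the first case, the identity $I+ES=(E+S^{-1})S$ gives
\begin{equation}\label{eq:move}
T_\phi=U'\cdot(E+S^{-1})SLS^{-1}\cdot S^{s+1}.
\end{equation}
This is a positive factorization with shift $s+1$. There is no cancellation in the inverse of the new lower factor, because of the checkerboard signs. So the new $r_-$ is $\max(r_-,1/\det E)=r_+$. The new $r_+$ is at least the old one, and \eqref{eq:move} is again separated. We call this an \emph{up move}.

In the second case, $U(I+ES)\cdot S^{-1}L'S\cdot S^{s-1}$ is in the same way a separated factorization, whose $r_+$ is the old $r_-$. We call this a \emph{down move}. By the uniqueness of the two decompositions, the two moves are inverse to each other.

\textbf{Step 2.} The matrix with symbol $\phi(\rho z)$ is a positive diagonal conjugate of $T_\phi$, and it is boundedly invertible on $\ell^\infty(\Z)$. By (T6), there is a shift for which all $D(k,n)$ and all $\delta_k$ are positive. By Proposition \ref{prop:sections}, a separated factorization exists for that shift.

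\textbf{Step 3.} Take any separated factorization, with shift $s$. Let $n_+$ be the number of roots of $\det U(z)$ in $|z|<\rho$, and $n_-$ the number of roots of $\det L(z)$ in $|z|>\rho$. The argument principle gives $s_0=s+n_+-n_-$. If $n_+>0$ then $r_+<\rho$, and if $n_->0$ then $r_->\rho$. So an up move is possible when $s<s_0$, and a down move is possible when $s>s_0$. Every separated factorization can therefore be moved to the shift $s_0$.

For $s=s_0$ we have $n_+=n_-$. Both vanish, since $r_-\le r_+$. Thus $r_-<\rho<r_+$. Given two such factorizations $UL=U_1L_1$, the function $U_1(z)^{-1}U(z)=L_1(z)L(z)^{-1}$ is constant by Liouville's theorem. The constant is unit upper triangular and also lower triangular, so it is $I$. The separated factorization with shift $s_0$ is therefore unique, and every other one is obtained from it by $|s-s_0|$ moves.

\textbf{Step 4.} For $s=s_0$, the functions $\phi_+^{\pm1}$ are analytic in $|z|\le\rho$, and $\phi_-^{\pm1}$ are analytic in $\rho\le|z|<\infty$. So the zeros and poles of $\phi$ are those of $\phi_+$ outside the circle and those of $\phi_-$ inside. Up moves remove the zeros of $\phi_+$ in increasing order, and stop when none is left. Down moves do the same for $\phi_-$ in decreasing order. Hence a separated factorization exists exactly for the shifts \eqref{eq:adm}, and it has $r_-=\zeta_s$ and $r_+=\zeta_{s+1}$.

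For any such shift, the zeros of $\phi_+$ are given by the successive values of $r_+$ under up moves, and similarly for $\phi_-$. This identifies them. Finally, by Proposition \ref{prop:sections}, a separated factorization exists whenever a positive one does.
\end{proof}

By uniqueness, the separated factorization is the one in Proposition \ref{prop:sections}. So $G=G_s$, and \eqref{eq:move} shows that
\begin{equation}\label{eq:Gs}
G_{s+1}=G_s/\zeta_{s+1}
\end{equation}
whenever $s$ and $s+1$ are admissible.

\subsection{Zeros that are also poles}

The next lemma explains the factor $\Theta$. It removes the poles, even where $\phi$ also has a zero.

\begin{lemma}\label{lem:pole}
Suppose that $\det\phi\not\equiv0$. Let $\zeta\in\C^*$ and $0\le m\le N$. For all sufficiently small $\eps>0$, the functions $\phi_{m,N}(I+\eps\phi)^{-1}$ and $(I+\eps\phi)^{-1}\phi_{0,m}$ are analytic at $\zeta$.
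\end{lemma}

\begin{proof}
Theorem \ref{thm:fact} applies to $\phi_{0,m}$ and to $\phi_{m,N}$. If neither has a pole at $\zeta$, the claim is clear. Otherwise $\zeta>0$ and $\zeta\neq1$. Transposing the matrices and reversing their order replaces $z$ by $1/z$ and interchanges the two claims. So we may assume that $\zeta>1$.

Take a positive factorization of $\phi_{0,m}$, and remove curls from its upper factor until the radius exceeds $\zeta$. Do the same for the anti-transpose of $\phi_{m,N}$. This gives
\[
\phi_{0,m}=P^{-1}\beta,\qquad\phi_{m,N}=\gamma Q^{-1},
\]
where $P$ and $Q$ are symbols of products of matrices $I-ES$, and $\beta,\gamma$ have non-negative coefficients and converge near $|z|=\zeta$. The two functions in the lemma are then
\[
\gamma(PQ+\eps\beta\gamma)^{-1}P\qquad\text{and}\qquad Q(PQ+\eps\beta\gamma)^{-1}\beta .
\]
At $\zeta$ we have $\det PQ=0$, and therefore
\[
\det(PQ+\eps\beta\gamma)=\eps\Tr\big(\adj(PQ)\,\beta\gamma\big)+O(\eps^2).
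\]
The matrix $\beta(\zeta)\gamma(\zeta)$ is non-negative and non-zero. By Lemma \ref{lem:adj}, the trace does not vanish.
\end{proof}

\section{Convergence of the kernel}\label{sec:kernel}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: the conditions.} We have $K_n(0,k;N,s+k)=A_{[0,n)}^{-1}(k,k)\ge1/\delta_k^{(n)}$ for $0\le k<n$. So (a) implies that all $\delta_k>0$, which is (b) by \eqref{eq:G}. A positive factorization forces $\det\phi\not\equiv0$. Hence (b) and (c) are equivalent by Proposition \ref{prop:sections} and Theorem \ref{thm:fact}. Steps 3--5 show that (c) implies (a) and \eqref{eq:main}.

\textbf{Step 2: rational weights.} Let $\phi$ be rational. If $\det\phi\equiv0$, then $\phi$ has a non-zero polynomial null vector. Its coefficients form a finitely supported null vector of $A$. After a translation it is supported in $[0,\infty)$, so $Z_n=0$ for large $n$. This is excluded.

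If $\zeta_s=\infty$, let $t<s$ be the largest admissible shift and write $T_\phi=ULS^t$ for its separated factorization. The function $U(z)^{-1}=\phi_-(z)\phi(z)^{-1}$ is entire and grows at most polynomially, so it is a polynomial. Row $0$ of $U^{-1}T_\phi=LS^t$ is then a non-trivial finite combination of rows of $T_\phi$ with non-negative indices, and it vanishes in all columns beyond $t$. Again $Z_n=0$ for large $n$.

If $\zeta_{s+1}=0$, let $t>s$ be the smallest admissible shift. Now $L(z)^{-1}$ is a polynomial in $1/z$, and column $-1$ of $T_\phi S^{-t}L^{-1}=U$ gives the same contradiction. So $s$ is admissible.

\textbf{Step 3: removing the poles.} Assume (c). For symbols $f,g$ define the $p\times p$ matrix
\[
\langle f,g\rangle_n=\Big[\sum_{k,l=0}^{n-1}T_f(i,s+k)A_{[0,n)}^{-1}(k,l)T_g(l,j)\Big]_{i,j=0}^{p-1}.
\]
The sum in \eqref{eq:Kn} is $\langle f,g\rangle_n$ with $f(w)=w^{x'}\phi_{m',N}(w)$ and $g(z)=z^{-x}\phi_{0,m}(z)$.

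Call a point \emph{special} if it is a zero of $\phi$ or a pole of one of the $\phi_k$. Take any $a_1>\max(a,r_-)$ and $0<b_1<\min(b,r_+)$ that are not moduli of special points. Near each special point with modulus between $b_1$ and $a_1$, put $\Theta=(I+\eps\phi)^{-1}$ with $\eps$ as in Lemma \ref{lem:pole}. Take $\eps=0$ if the point is not a pole of any $\phi_k$. Then $f\Theta$ and $\Theta g$ are analytic at that point.

By Hermite interpolation, choose a matrix polynomial $H$ that agrees to high order with $h=\eps f\Theta$ at the special points in $a<|w|<a_1$. Choose a matrix polynomial $H^*$ in $1/z$ that agrees to high order with $h^*=\eps S^s\Theta g$ at the special points in $b_1<|z|<b$. Here and below $S$ and $L$ also stand for their symbols. Put
\[
f_1=f-H\phi,\qquad g_1=g-\phi S^{-s}H^* .
\]
Near the respective special points,
\begin{equation}\label{eq:local}
f_1=f\Theta+(h-H)\phi,\qquad g_1=\Theta g+\phi S^{-s}(h^*-H^*).
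\end{equation}
So $f_1$ is analytic on $1\le|w|\le a_1$, and $g_1$ is analytic on $b_1\le|z|\le1$. Moreover, $f_1\phi_-^{-1}-f\Theta\phi_-^{-1}$ and $\phi_+^{-1}g_1-\phi_+^{-1}\Theta g$ are analytic at those points.

For large $n$, the rows $0,\dots,p-1$ of $T_H$ and the columns $0,\dots,p-1$ of $T_{H^*}$ are supported in $[0,n)$. In the terms containing them, $A_{[0,n)}$ cancels against its inverse. Hence, for large $n$,
\begin{equation}\label{eq:split}
\langle f,g\rangle_n=\langle f_1,g_1\rangle_n+\frac1{2\pi\i}\oint_{|w|=1}f_1S^{-s}H^*\frac{\d w}w+\frac1{2\pi\i}\oint_{|z|=1}Hg\frac{\d z}z .
\end{equation}

\textbf{Step 4: the limit.} Since $a_1>r_-$, $b_1<r_+$ and $b_1<a_1$, formula \eqref{eq:Y} gives
\[
Y(k,l)\le C\sum_{t=0}^{\min(k,l)}a_1^{(k-t)/p}b_1^{-(l-t)/p}\le C'a_1^{k/p}b_1^{-l/p}.
\]
For $k,l\ge0$ we also have
\begin{equation}\label{eq:decay}
T_{f_1}(i,s+k)=O(a_2^{-k/p}),\qquad T_{g_1}(l,j)=O(b_2^{l/p}),
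\end{equation}
with some $a_2>a_1$ and $b_2<b_1$. Dominated convergence and \eqref{eq:invlimit} give
\begin{align*}
\lim_{n\to\infty}\langle f_1,g_1\rangle_n
&=\sum_{y\ge0}\frac1{2\pi\i}\oint_{|w|=a_1}f_1\phi_-^{-1}\frac{\d w}{w^{y+1}}\cdot\frac1{2\pi\i}\oint_{|z|=b_1}\phi_+^{-1}g_1\,z^{y-1}\d z\\
&=\frac1{(2\pi\i)^2}\oint_{|z|=b_1}\oint_{|w|=a_1}f_1(w)\phi_-^{-1}(w)\,\phi_+^{-1}(z)g_1(z)\frac{\d w\d z}{z(w-z)}.
\end{align*}

\textbf{Step 5: deforming the contours.} Fix $|w|=a_1$ and deform the circle $|z|=b_1$ to $\Gamma_+$. On the small circles we may replace $g_1$ by $\Theta g$, by \eqref{eq:local}. On $|z|=b$ we have $\phi_+^{-1}g_1=\phi_+^{-1}g-LH^*$, and $LH^*$ is analytic on $b\le|z|\le\infty$. Therefore
\[
\frac1{2\pi\i}\oint_{|z|=b_1}\frac{\phi_+^{-1}g_1\d z}{z(w-z)}=\frac1{2\pi\i}\oint_{\Gamma_+}\frac{\phi_+^{-1}\Theta g\d z}{z(w-z)}-\frac{L(w)H^*(w)}w .
\]
Since $\phi_-^{-1}L=S^{-s}$, the contribution of the last term cancels the first integral in \eqref{eq:split}.

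Next fix $z\in\Gamma_+$ and deform $|w|=a_1$ to $\Gamma_-$. On $|w|=a$ we have $f_1\phi_-^{-1}=f\phi_-^{-1}-H\phi_+$, and $H\phi_+$ is analytic on $|w|\le a$. Therefore
\[
\frac1{2\pi\i}\oint_{|w|=a_1}\frac{f_1\phi_-^{-1}\d w}{w-z}=\frac1{2\pi\i}\oint_{\Gamma_-}\frac{f\Theta\phi_-^{-1}\d w}{w-z}-H(z)\phi_+(z).
\]
The last term contributes $-\frac1{2\pi\i}\oint_{\Gamma_+}H\Theta g\d z/z$. As $\Theta g$ is analytic inside the small circles, this cancels the second integral in \eqref{eq:split}. What remains is the double integral in \eqref{eq:main}.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Extend $Y_n$ by zero to all $i,j\ge0$. In \eqref{eq:split} and \eqref{eq:decay} we may take $a_1$ as large and $b_1$ as small as we like. So for every $c>1$ and large $n$, any given entry satisfies
\begin{equation}\label{eq:reduce}
|K_{bottom}-K_n|\le C\sum_{i,j\ge0}c^{-i-j}(Y-Y_n)(i,j).
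\end{equation}
At $(0,0;N,s)$ the difference equals $d_n:=Y(0,0)-Y_n(0,0)=1/\delta_0-1/\delta_0^{(n)}$.

\textbf{Step 1: general estimates.} Adding one index to an interval multiplies $D$ by a factor between two positive constants. On the left this factor is $\delta_k^{(n)}$. On the right it is bounded above by Fischer's inequality, and bounded below because adding $p$ indices on either side has the same effect. In particular $Y_{t+1}(t,t)\asymp1$. So \eqref{eq:schur} gives, uniformly in $i,j,t\geq0$,
\begin{equation}\label{eq:incr}
Y_{t+1}(i,j)-Y_t(i,j)\asymp Y_{t+1}(i,t)Y_{t+1}(t,j).
\end{equation}
Put $\tau_s(n)=Z_n^{(s)}G_s^{-n/p}$. Then $\tau_s(n+1)\asymp\tau_s(n)$ and $\tau_s(n)=e^{o(n)}$. By Fischer's inequality, $\tau_s(n+n')\le C\tau_s(n)\tau_s(n')$. Also
\[
\lambda_s(n):=\log\frac{\tau_s(pn+p)}{\tau_s(pn)}=\sum_{k=0}^{p-1}\log\frac{\delta_k^{(pn+p)}}{\delta_k}
\]
is non-negative and non-increasing. So $\tau_s(n)\le C\tau_s(n')$ for $n\le n'$.

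\textbf{Step 2: a gap.} Suppose that $\zeta_s<\alpha<\beta<\zeta_{s+1}$. Summing a geometric series in \eqref{eq:Y} gives
\begin{equation}\label{eq:gap}
Y(i,j)\le C\min\big(\alpha^{(i-j)/p},\beta^{(i-j)/p}\big).
\end{equation}
Summing \eqref{eq:incr} over $t\ge n$, we get
\[
(Y-Y_n)(i,j)\le C(\alpha/\beta)^{n/p}\beta^{i/p}\alpha^{-j/p}.
\]
The same argument applies to the sections $[k,n)$. So $\lambda_s(n)$ decays exponentially, and $\tau_s\asymp1$. If $\zeta_s=0$ or $\zeta_{s+1}=\infty$, then $\alpha/\beta$ can be taken arbitrarily small. With \eqref{eq:reduce}, this proves the last claim of the theorem.

\textbf{Step 3: the neighboring shifts.} Suppose that $s-1$ and $s+1$ are admissible. Cramer's rule gives
\begin{equation}\label{eq:cramer}
Y_{n+1}(0,n)=Z_n^{(s+1)}/Z_{n+1}^{(s)},\qquad Y_{n+1}(n,0)\asymp Z_n^{(s-1)}/Z_{n+1}^{(s)} .
\end{equation}
With \eqref{eq:incr} and \eqref{eq:Gs}, this yields
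\begin{equation}\label{eq:toda}
d_n-d_{n+1}\asymp\Big(\frac{\zeta_s}{\zeta_{s+1}}\Big)^{n/p}\frac{\tau_{s+1}(n)\,\tau_{s-1}(n)}{\tau_s(n)^2}.
\end{equation}
The same estimate holds for the sections $[k,n)$ with $0\le k<p$. Hence $1/\delta_k-1/\delta_k^{(n)}\asymp d_n\asymp d_{n+1}$, and so
\begin{equation}\label{eq:lambda}
\lambda_s(n)\asymp d_{pn}.
\end{equation}

Next we show that $d_n$ controls all entries. The last column of $A_{[0,t]}^{-1}$ spans the null space of the submatrix of $A$ with rows $[0,t)$ and columns $[0,t]$. Let $A^+=AS^{-1}$ be the matrix for the shift $s+1$. The first column of $(A^+_{[-1,t)})^{-1}$, with its index raised by one, lies in the same null space. Its first entry is at least $1/A^+(-1,-1)$. By \eqref{eq:mono} and \eqref{eq:invlimit}, its entries grow at most exponentially, uniformly in $t$. Thus
\[
Y_{t+1}(i,t)\le Cc_0^{\,i}\,Y_{t+1}(0,t)
\]
for some $c_0$. In the same way, the first row of the inverse of the section $[0,t]$ for the shift $s-1$ gives $Y_{t+1}(t,j)\le Cc_0^{\,j}Y_{t+1}(t,0)$. By \eqref{eq:incr}, we obtain $(Y-Y_n)(i,j)\le Cc_0^{\,i+j}d_n$. So \eqref{eq:reduce} gives $K_{bottom}-K_n=O(d_n)$.

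\textbf{Step 4: a multiple zero.} Let $\zeta_t<\zeta_{t+1}=\dots=\zeta_{t+\mu}=r<\zeta_{t+\mu+1}$, and put $\omega_\kappa=\kappa(\mu-\kappa)$. We claim that
\begin{equation}\label{eq:claim}
\tau_{t+\kappa}(n)\asymp n^{\omega_\kappa},\qquad 0\le\kappa\le\mu,
\end{equation}
and that $d_n\asymp1/n$ for the shifts $t+\kappa$ with $0<\kappa<\mu$. The case $\kappa=0$ is Step 2.

For $\kappa=1$ we work with the shift $t$. By Lemma \ref{lem:curl}, $U^\sharp$ is a product of $\mu$ curls of radius $r$ and a matrix in $\U$ of larger radius. The entries $(i,k)$, $k\ge i$, of such a curl are $\asymp r^{-(k-i)/p}$. Hence
\[
Y(0,n)=U^\sharp(0,n)/\delta_0\asymp n^{\mu-1}r^{-n/p}.
\]
The first formula in \eqref{eq:cramer} holds for this shift, and gives $Y_{n+1}(0,n)\asymp\tau_{t+1}(n)r^{-n/p}$. Take $\zeta_t<\alpha<r$. By \eqref{eq:incr}, \eqref{eq:gap} and Step 1,
\begin{align*}
Y_{n+1}(0,n)\le Y(0,n)&\le C\sum_{v\ge n}Y_{v+1}(0,v)Y(v,n)\\
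&\le C'\tau_{t+1}(n)r^{-n/p}\sum_{v\ge0}\tau_{t+1}(v)(\alpha/r)^{v/p}.
\end{align*}
The last sum is finite. So $\tau_{t+1}(n)\asymp n^{\mu-1}$.

Now let $0<\kappa<\mu$, and assume \eqref{eq:claim} for $\kappa-1$ and $\kappa$. We work with the shift $t+\kappa$. Uniformly in the integers $n,q\ge2$,
\[
\sum_{v=n}^{qn-1}\lambda_{t+\kappa}(v)=\omega_\kappa\log q+O(1).
\]
The terms are non-increasing and $\omega_\kappa>0$. Taking $q=2$ bounds $n\lambda_{t+\kappa}(n)$ from above, and taking $q$ large bounds it from below. By \eqref{eq:lambda}, $d_n\asymp1/n$.

It follows that $d_n-d_{qn}\asymp1/n$ for a large fixed $q$. By \eqref{eq:toda},
\[
\sum_{v=n}^{qn-1}\tau_{t+\kappa+1}(v)\,v^{\omega_{\kappa-1}-2\omega_\kappa}\asymp\frac1n .
\]
Since $\tau_{t+\kappa+1}$ is non-decreasing up to a constant, we get $\tau_{t+\kappa+1}(n)\asymp n^{2\omega_\kappa-\omega_{\kappa-1}-2}=n^{\omega_{\kappa+1}}$. This completes the induction.

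\textbf{Step 5: conclusion.} Case (a) follows from Steps 3 and 4, with $\kappa=\kappa_-$ and $\mu=\kappa_-+\kappa_+$. In case (b) we have $\tau_s\asymp1$, and \eqref{eq:claim} gives $\tau_{s\pm1}(n)\asymp n^{\mu_\pm-1}$. Summing \eqref{eq:toda} gives $d_n\asymp\mathcal E_n$, and Step 3 finishes the proof.
\end{proof}

\section{Convergence of the paths}\label{sec:paths}

We use the four functions theorem \cite{AD}. It states that if non-negative functions on a finite distributive lattice satisfy $F_1(x)F_2(y)\le F_3(x\wedge y)F_4(x\vee y)$ for all $x,y$, then $\sum F_1\sum F_2\le\sum F_3\sum F_4$. It extends to our countable lattices by truncation.

\begin{proof}[Proof of Proposition \ref{prop:paths}]
Increasing tuples of a given length form a distributive lattice under entrywise minimum and maximum. The minors $X[I,J]$ of a TN matrix satisfy
\begin{equation}\label{eq:lattice}
X[I,J]\,X[I',J']\le X[I\wedge I',J\wedge J']\,X[I\vee I',J\vee J'] .
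\end{equation}
Inequalities of this type are known \cite{Sk}, and we include the short argument. For a non-negative bidiagonal matrix we have $X[I,J]=\prod_kX(i_k,j_k)$, so \eqref{eq:lattice} follows from the $2\times2$ minors. It passes to products by the Cauchy-Binet formula and the four functions theorem. By (T5) it holds in general.

Let $W$ and $W'$ be the unnormalized weights \eqref{eq:model} for two choices of starting and end points, with those of $W'$ entrywise higher. For an increasing event $B$, apply the four functions theorem to $W\chi_B$, $W'$, $W$, $W'\chi_B$. By \eqref{eq:lattice}, the probability of $B$ is at least as large under $W'$. So the measure is stochastically increasing in the starting and end points.

Adjoin an index $\infty$ to each $T_{\phi_m}$, with diagonal entry $1$ and all other new entries $0$. The matrices remain TN. The model with $n$ paths is then the model with $n+1$ paths whose last path starts and ends at $\infty$. Hence the law of the lowest $k$ paths is stochastically decreasing in $n\ge k$.

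It remains to bound the lowest path from below. Our model dominates the model with shift $s_0$, translated down by a suitable multiple of $p$. For the shift $s_0$, \eqref{eq:gap} gives $Y(i,j)\le C\rho^{(i-j)/p}$. The $\phi_m$ converge near $|z|=\rho$, so \eqref{eq:Kn} gives $K_n(m,u;m,u)\le Ce^{-c|u|}$ for $u<0$, uniformly in $n$. The laws are therefore tight. Being monotone, they converge.
\end{proof}

\section{Examples: domino and lozenge tilings}\label{sec:examples}

\subsection{Bernoulli and geometric steps}

Suppose that each $\phi_m$ is a periodic Bernoulli or geometric step, up or down, as in \cite[Section 2.2]{BD}. A Bernoulli step is a bidiagonal matrix with positive entries, and it has one zero. A geometric step is a curl or a transposed curl times a positive diagonal matrix, and it has no zeros. Let $N_\uparrow$ and $N_\downarrow$ be the numbers of Bernoulli steps up and down, and let $-N_\downarrow\le s\le N_\uparrow$.

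By \cite[Proposition 4.7]{BD}, adjacent steps can be switched while keeping their types and determinants. Move to the right the geometric steps down, together with the $s+N_\downarrow$ Bernoulli steps whose zeros have the smallest moduli. Ties may be broken arbitrarily.

A Bernoulli step up is a lower bidiagonal matrix times $S$, and a Bernoulli step down is an upper bidiagonal matrix times $S^{-1}$. Rewrite in this way the steps up on the right and the steps down on the left. Collecting the powers of $S$ and a diagonal factor on the right gives a separated factorization with shift $s$. By Theorem \ref{thm:fact} it is the one in \eqref{eq:main}. At the two ends of the range we have $r_-=0$ and $r_+=\infty$, respectively, so these are all the admissible shifts.

The Aztec diamond is described by the top paths in a model with only steps down and $s=-N_\downarrow$ \cite[Section 5]{BD}. Conjugating all transition matrices by $\mathrm{diag}(c^u)$ does not change the measure, and for suitable $c$ it makes all symbols converge on the unit circle. So Remark \ref{rem:top} applies to all positive weights that are periodic in the vertical direction. In particular it applies directly to the two-periodic Aztec diamond, where a zero coincides with a pole.

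\subsection{The $2\times2$-periodic hexagon}

Let $p=2$ and $N=4q$. Let the steps alternate between two Bernoulli steps up, with zeros $z_-<1<z_+$. Then $\phi=\Phi^{2q}$ with $\Phi=\phi_1\phi_2$. It is shown in \cite[Section 6.2]{BD} that $\Phi^{2k}=\Phi_+^k\Phi_-^k$ for all $k$. Here $\Phi_+$ and $\Phi_-$ are explicit commuting symbols, and $\Phi_\pm$ is a product of two Bernoulli steps with zero $z_\pm$. The limit is computed there for the shift $s=2q$, the only one strictly between $0$ and $N$ that falls in a gap.

Now take $s=2M$ with $0<M<q$. Up to a constant matrix, the separated factors are $\phi_+=\Phi_+^q\Phi_-^{q-M}$ and $\phi_-=\Phi_-^M$. Theorem \ref{thm:main} gives
\begin{multline*}
\big[K_{bottom}(4m,2x+j;4m',2x'+i)\big]_{i,j=0}^1=-\frac{\chi_{m>m'}}{2\pi\i}\oint_{|z|=1}\Phi(z)^{2(m-m')}z^{x'-x}\frac{\d z}z\\
+\frac1{(2\pi\i)^2}\oint\oint\Phi_+(w)^{q-m'}\Phi_-(w)^{q-M-m'}\,\Phi_+(z)^{m-q}\Phi_-(z)^{m+M-q}\frac{w^{x'}\d w\d z}{z^{x+1}(w-z)},
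\end{multline*}
where $z$ runs over a circle of radius less than $z_-$, and $w$ over a circle of radius greater than $z_-$. The zero $z_-$ is divided between the factors, with multiplicities $2M$ and $2(q-M)$. By Theorem \ref{thm:rate}, the error is of order $1/n$, and $Z_n\asymp n^{4M(q-M)}G_s^{n/2}$. For $q<M<2q$ one takes $\phi_+=\Phi_+^{2q-M}$ and $\phi_-=\Phi_+^{M-q}\Phi_-^q$ instead.

\end{document}
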